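\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pisupp}{\pi\text{-}\supp}
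\newcommand{\picosupp}{\pi\text{-}\cosupp}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfL}{\mathsf L}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bsz}{\boldsymbol{\zeta}}

\title[Colocalising subcategories: a short proof]{A short proof of the classification of colocalising subcategories for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of the theorem of Benson, Iyengar, Krause, and Pevtsova that $\pi$-cosupport classifies the Hom closed colocalising subcategories of the stable module category of a finite group scheme. An eigenvalue argument cuts an arbitrary module down to closed points, where Suslin's theorem on nilpotence in cohomology can be applied to the endomorphism algebra. Neither local cohomology nor the classification of localising subcategories is used; the latter is recovered as a corollary.
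\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group scheme over a field $k$ of characteristic $p>0$, and $\StMod G$ is the stable category of all $G$-modules. Restriction along the $\pi$-points of Friedlander and Pevtsova~\cite{FP05,FP07} attaches to each $G$-module $M$ a subset $\picosupp_G(M)$ of $\Proj H^*(G,k)$. The purpose of this note is to give a short proof of the following result of Benson, Iyengar, Krause, and Pevtsova~\cite[Theorem~1.1]{BIKP:coloc}.

\begin{theorem}
\label{th:main}
The colocalising subcategories of $\StMod G$ that are stable under tensoring with simple $G$-modules correspond bijectively to the subsets of $\Proj H^*(G,k)$, by means of
\[
\sfC\longmapsto \picosupp_G(\sfC):=\bigcup_{M\in\sfC}\picosupp_G(M)\,.
\]
\end{theorem}

The proof is completed after Proposition~\ref{pr:point}. Here a full triangulated subcategory is \emph{colocalising} if it is closed under products, and \emph{localising} if it is closed under direct sums. The condition on simple modules amounts to asking that $\sfC$ be \emph{Hom closed}, that is, stable under $\Hom_k(N,-)$ for all $G$-modules $N$. We also obtain new proofs of the main theorem of \cite{BIKP:strat} and of \cite[Corollary~1.2]{BIKP:coloc}:

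\begin{corollary}
\label{co:loc}
Taking $\pi$-support is a bijection from the tensor closed localising subcategories of $\StMod G$ to the subsets of $\Proj H^*(G,k)$. The maps $\sfL\mapsto\sfL^\perp$ and $\sfC\mapsto{}^\perp\sfC$ are mutually inverse bijections between these subcategories and the Hom closed colocalising ones.
\end{corollary}

The first classifications of this kind are due to Neeman~\cite{Ne11}, for commutative noetherian rings, and to Benson, Iyengar, and Krause~\cite{BIK}, for finite groups. The proof of Theorem~\ref{th:main} in \cite{BIKP:coloc} has three layers. The first is the theory of local cohomology, completion and costratification of \cite{BIK}. The second is the bulk of \cite{BIKP:strat}: detection of projectivity by $\pi$-support, the construction of generic points, and the identification of $\pi$-support and $\pi$-cosupport with their cohomological counterparts. The third is the construction of perfect cogenerators, using Auslander--Reiten duality and modules representing injective $H^*(G,k)$-modules. Barthel, Castellana, Heard, and Sanders~\cite{BCHS} have since developed descent methods that streamline the passage from localising to colocalising subcategories. As far as we know, however, every earlier proof of Theorem~\ref{th:main} goes through the main results of \cite{BIKP:strat}.

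The proof below uses none of these three layers. It takes as known Bousfield localisation and the following foundational results, on which the earlier proof also rests: finite generation of cohomology~\cite{FS}, the basic properties of $\pi$-points, Dade's lemma for infinite dimensional modules~\cite{BCR}, and Suslin's theorem on nilpotent cohomology classes~\cite{Su}. All are stated in Section~\ref{se:recollections}.

The main step is a direct proof, in Section~\ref{se:detection}, that a non-projective module has non-empty $\pi$-cosupport. Any linear operator on a non-zero vector space acquires an eigenvalue, in a weak sense, after a suitable coextension of scalars. This is the Kronecker quiver lemma of Benson, Carlson, and Rickard~\cite[Lemma~4.1]{BCR}, in the dual form of \cite[Lemma~4.1]{BIKP:groups}; in those papers it serves to prove Dade's lemma for elementary abelian groups. We apply it instead to a system of parameters for $H^*(G,k)$. The outcome is a non-projective Koszul object whose endomorphism algebra is supported at closed points only. To that algebra we apply Suslin's theorem, following an idea from \cite{FP07}; see Remark~\ref{re:fp}.

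The classification is deduced in Section~\ref{se:point} with the help of the point modules of \cite{BIKP:coloc,BIKP:strat}. Lemma~\ref{le:build} is a variant of \cite[Lemma~4.6 and Theorem~4.8]{BIKP:coloc}, and is proved here in full. Perfect cogenerators are replaced by the radical filtration of a module over the extended field. The formal step from detection to generation is a familiar one; compare \cite{BCHS,Ne11}.

\section{Recollections}
\label{se:recollections}

This section fixes notation, states the results that are quoted, and records some immediate consequences. For generalities on finite group schemes we refer to Jantzen~\cite{Ja}.

\subsection*{The stable module category}
A $G$-module is a module over the group algebra $kG$, which is a finite dimensional cocommutative Hopf algebra. Projective and injective modules coincide. The stable category $\StMod G$ is triangulated, and it inherits direct sums, products, $\otimes_k$ and $\Hom_k$ from the module category. Its morphism spaces are written $\sHom_G(M,N)$. For a $G$-module, $M=0$ will mean that $M$ is zero in $\StMod G$, that is, projective. We write $\Thick(M)$ for the smallest triangulated subcategory that contains $M$ and is closed under direct summands. Localising and colocalising subcategories are closed under direct summands, by the Eilenberg swindle.

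Set $M^\vee:=\Hom_k(M,k)$. If $C$ is finite dimensional, then $\Hom_k(C,-)\cong C^\vee\otimes_k-$, and $C^\vee$ is a direct summand of $C^\vee\otimes_k C\otimes_k C^\vee$.

\begin{remark}
\label{re:simples}
The radical filtration of any $G$-module is finite. Each of its factors is a direct sum of simple modules, and is a direct summand of their product, since that product is again semisimple. Hence \emph{a localising or colocalising subcategory that contains the simple modules is all of $\StMod G$}.

It follows that $M=0$ if $\sHom_G(C,M)=0$ for all finite dimensional $C$. It follows also that a colocalising subcategory $\sfC$ is stable under tensoring with simple modules if and only if it is Hom closed, because for $M\in\sfC$ the modules $N$ with $\Hom_k(N,M)\in\sfC$ form a localising subcategory. Likewise, a localising subcategory stable under tensoring with simple modules is \emph{tensor closed}: it is stable under tensoring with all modules.
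\end{remark}

For a subcategory $\sfL$, let $\sfL^\perp$ consist of the modules $M$ with $\sHom_G(N,M)=0$ for all $N\in\sfL$, and define ${}^\perp\sfL$ dually. Since $\StMod G$ is compactly generated, Bousfield localisation is available in the following form; see \cite{Ne01}, or \cite[Theorem~7.2.1, Propositions~5.2.1 and 4.9.1]{Kr}.

\begin{theorem}
\label{th:bousfield}
If $\sfL$ is the localising subcategory generated by a set of $G$-modules, then $\sfL={}^\perp(\sfL^\perp)$. In particular, $\sfL^\perp=0$ implies $\sfL=\StMod G$. \qed
\end{theorem}

\subsection*{Change of field}
Let $K/k$ be a field extension and $G_K$ the group scheme over $K$ with group algebra $KG=K\otimes_k kG$. Restriction $\res^K_k$ from $G_K$-modules to $G$-modules has left adjoint $M\mapsto M_K:=K\otimes_k M$ and right adjoint $M\mapsto M^K:=\Hom_k(K,M)$. All three functors are exact and preserve projectives, so they and their adjunctions pass to the stable categories. For a further extension $L/K$ one has $(M^K)^L\cong M^L$.

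Let $C$, $M$, $N$ be $G$-modules, with $C$ finite dimensional, and let $X$ be a $G_K$-module. There are natural isomorphisms
\begin{align}
\label{eq:tensor}
(C\otimes_k M)^K&\cong C_K\otimes_K M^K,\\
\label{eq:hom}
\res^K_k\Hom_K(X,M^K)&\cong\Hom_k(\res^K_kX,M),\\
\label{eq:stable}
\sHom_{G_K}(N_K,M^K)&\cong\Hom_k(K,\sHom_G(N,M)).
\end{align}
The first two are the usual isomorphisms of vector spaces; they are equivariant because the coproduct and antipode of $KG$ are extended from $kG$. The third is $K$-linear, and holds because both sides identify with $\sHom_G(K\otimes_kN,M)$. Taking $N=M$ in it shows that $M\ne0$ implies $M^K\neq0$.

\subsection*{Support and cosupport}
By a theorem of Friedlander and Suslin~\cite[Theorem~1.1]{FS}, the graded-commutative $k$-algebra $H^*(G,k)$ is finitely generated, and $\Ext^*_G(M,N)$ is a finitely generated module over it when $M$ and $N$ are finite dimensional. We regard $H^*(G,k)$ as a subring of $H^*(G_K,K)=K\otimes_kH^*(G,k)$.

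A \emph{$\pi$-point} of $G$ over $K$ is a flat map of $K$-algebras $\alpha\colon K[t]/(t^p)\to KG$ whose image lies in the group algebra of a unipotent abelian subgroup scheme of $G_K$. Restriction along $\alpha$ is denoted $\alpha^*$, and its left adjoint $KG\otimes_{K[t]/(t^p)}-$ is denoted $\alpha_*$. This adjunction also passes to the stable categories. We say that $\alpha$ \emph{represents} the point of $\Proj H^*(G,k)$ given by the radical of the kernel of
\[
H^*(G,k)\subseteq H^*(G_K,K)\xrightarrow{\ \alpha^*\ }\Ext^*_{K[t]/(t^p)}(K,K)\,.
\]
A group scheme over $K$ is \emph{quasi-elementary} if it is isomorphic to $\mathbb G_{a(r)}\times(\mathbb Z/p)^s$ for some $r,s\geq0$. Its group algebra then has the form $K[y_1,\dots,y_{r+s}]/(y_1^p,\dots,y_{r+s}^p)$.

\begin{theorem}
\label{th:pi}
Let $\fp$ be a point of $\Proj H^*(G,k)$.
\begin{enumerate}[\quad\rm(1)]
\item Some $\pi$-point $\alpha$ representing $\fp$ factors through the group algebra $A$ of a quasi-elementary subgroup scheme, with $\alpha(t)\in\rad A\setminus\rad^2A$.
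\item If $k$ is algebraically closed and $\fp$ is closed, then $\fp$ is represented by a $\pi$-point over $k$.
\item Let $M$ be a $G$-module and $\alpha$ a $\pi$-point over $K$ representing $\fp$. Whether $\alpha^*(M_K)$ is projective depends only on $M$ and $\fp$. The same holds for $\alpha^*(M^K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite[Theorem~3.6]{FP07} and \cite[Propositions~4.2 and 2.2]{FP05}, for (2) see \cite[Theorem~4.2]{FP07}, and for (3) see \cite[Theorems~3.6 and 4.6]{FP07} and \cite[Theorem~2.1]{BIKP:groups}.
\end{proof}

Part (3) is what makes the following definitions, from \cite{FP07} and \cite{BIKP:groups}, meaningful. In them $\alpha$ is any $\pi$-point representing $\fp$, and $K$ is its field of definition.
\begin{align*}
\pisupp_G(M)&:=\{\fp\in\Proj H^*(G,k)\mid \alpha^*(M_K)\text{ is not projective}\},\\
\picosupp_G(M)&:=\{\fp\in\Proj H^*(G,k)\mid \alpha^*(M^K)\text{ is not projective}\}.
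\end{align*}

\begin{lemma}
\label{le:ideal}
Let $\alpha$ be a $\pi$-point over $K$ and let $X,Y$ be $G_K$-modules. If $\alpha^*(X)$ is projective, then so are $\alpha^*(Y\otimes_KX)$ and $\alpha^*\Hom_K(Y,X)$.
\end{lemma}

\begin{proof}
Restrict to a unipotent subgroup scheme through which $\alpha$ factors. There $Y$ has a finite filtration with trivial action on the factors. So the two modules have finite filtrations whose factors are direct sums, respectively products, of copies of $X$. These factors are projective over $K[t]/(t^p)$.
\end{proof}

\subsection*{Koszul objects}
Let $\zeta\in H^d(G,k)$, with $d$ positive and even. View $\zeta$ as a morphism $k\to\Omega^{-d}k$ and let $\kos k\zeta$ be a finite dimensional cone of it; up to a shift this is Carlson's module $L_\zeta$. For a sequence $\bsz=\zeta_1,\dots,\zeta_n$ of such classes and a $G$-module $M$, set
\[
\kos M\bsz:=\kos k{\zeta_1}\otimes_k\dots\otimes_k\kos k{\zeta_n}\otimes_kM\,.
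\]
Thus $\kos M\zeta=0$ if and only if the morphism $\zeta_M:=\zeta\otimes_kM$ is invertible. The isomorphism \eqref{eq:tensor} identifies $(\zeta_M)^K$ with $\zeta_{M^K}$, and $(\kos M\bsz)^K$ with $\kos{M^K}\bsz$. We write $\mcV(\bsz)$ for the set of points of $\Proj H^*(G,k)$ that contain every $\zeta_i$.

\begin{lemma}
\label{le:koszul}
With this notation the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item $\pisupp_G(\kos k\zeta)=\mcV(\zeta)=\picosupp_G(\kos k\zeta)$.
\item $\pisupp_G(\kos M\bsz)\subseteq\mcV(\bsz)$.
\item If $H^*(G,k)/(\bsz)$ is finite dimensional, then $\kos M\bsz=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a $\pi$-point over $K$ representing $\fp$. The morphism $\alpha^*(\zeta)\colon K\to\Omega^{-d}K\cong K$ is zero when $\zeta\in\fp$ and invertible otherwise. This gives the first equality in (1). The second follows, as $(\kos k\zeta)^K$ is a direct sum of copies of $(\kos k\zeta)_K$, by \eqref{eq:tensor}. Part (2) follows from (1) and Lemma~\ref{le:ideal}.

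For (3), let $S$ be a simple module. The long exact sequence of the cone of $\zeta_i$ shows that $\zeta_i^2$ annihilates the finitely generated $H^*(G,k)$-module $\Ext^{\geq1}_G(\kos k\bsz,S)$, which therefore vanishes in high degrees. So $\kos k\bsz$ has finite projective dimension, and is projective because $kG$ is self-injective.
\end{proof}

\subsection*{Nilpotence}
The first result below is the main theorem of Suslin's paper \cite{Su}. The second is the version of Dade's lemma proved by Benson, Carlson, and Rickard~\cite[Theorem~5.2]{BCR}. In neither is the algebra $\Lambda$, or the module $X$, assumed to be finite dimensional.

\begin{theorem}
\label{th:suslin}
Let $\Lambda$ be an associative unital $G$-algebra. A homogeneous class in $H^*(G,\Lambda)$ is nilpotent if its image in $H^*(\mcE,\Lambda_K)$ is nilpotent for every field extension $K/k$ and every quasi-elementary subgroup scheme $\mcE$ of $G_K$. \qed
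\end{theorem}

\begin{theorem}
\label{th:dade}
A module $X$ over $A=K[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$ is projective if, for every field extension $L/K$, the restriction of $L\otimes_KX$ along every flat map of $L$-algebras $L[t]/(t^p)\to L\otimes_KA$ is projective. \qed
\end{theorem}

They will be used only through the following consequence.

\begin{corollary}
\label{co:end}
Let $M$ be a $G$-module with $M\neq0$, and suppose $\kos M\zeta=0$ for some class $\zeta$ of positive even degree. Then $\pisupp_G(\End_k(M))\ne\varnothing$.
\end{corollary}

\begin{proof}
Set $\Lambda:=\End_k(M)$ and suppose its $\pi$-support is empty. Let $\mcE$ be a quasi-elementary subgroup scheme of some $G_K$. As $KG$ is free over $K\mcE$, each $\pi$-point of $\mcE$ is one of $G$. So $\Lambda_K$ is projective over $\mcE$, by Theorem~\ref{th:dade}, and $H^{\geq1}(\mcE,\Lambda_K)=0$. By Theorem~\ref{th:suslin} the image $\zeta_M$ of $\zeta$ in $H^*(G,\Lambda)\cong\Ext^*_G(M,M)$ is nilpotent. It is also invertible in $\StMod G$, and so $M=0$, a contradiction.
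\end{proof}

\section{Detecting projectivity}
\label{se:detection}

In this section we show that only projective modules have empty $\pi$-cosupport.

\subsection*{Pencils of cohomology classes}
The linear algebra in the next proof is that of \cite[Lemma~4.1]{BIKP:groups}.

\begin{lemma}
\label{le:pencil}
Let $M$ be a $G$-module with $M\neq0$, and let $a,b\in H^d(G,k)$ with $d$ positive and even. Then either $\kos Ma\ne0$, or there are a field extension $K/k$ and an element $\lambda\in K$ such that $\kos{M^K}{(b-\lambda a)}\neq0$.
\end{lemma}

\begin{proof}
Suppose that neither holds. Then $a_M$ is invertible, so $b_M=a_M\circ u$ for an endomorphism $u$ of $M$. Make the non-zero vector space $V:=\sHom_G(M,M)$ into a module over the polynomial ring $k[s]$ by setting $sv:=u\circ v$. For each $K/k$ and each $\lambda\in K$ the morphism
\[
(b-\lambda a)_{M^K}=(a_M)^K\circ(u^K-\lambda)
\]
is invertible, and hence so is $u^K-\lambda$. By \eqref{eq:stable}, the operator
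\[
\theta_\lambda\colon\Hom_k(K,V)\lra\Hom_k(K,V),\qquad(\theta_\lambda\phi)(x)=s\,\phi(x)-\phi(\lambda x),
\]
is then bijective.

First take for $K$ an algebraic closure of $k$. A monic polynomial $f\in k[s]$ acts on $\Hom_k(K,V)$ as the product of the $\theta_\lambda$, where $\lambda$ runs through its roots with multiplicities. So $f$ acts bijectively on $\Hom_k(K,V)$, and hence on $V$. Thus the action of $k[s]$ on $V$ extends to one of the field $k(s)$.

Now take $K=k(s)$ and $\lambda=s$. For any non-zero $v\in V$, the map $\phi(x)=xv$ is a non-zero element of the kernel of $\theta_\lambda$. This is a contradiction.
\end{proof}

\subsection*{Cutting down to closed points}
The lemma can be applied repeatedly, as long as two independent parameters remain.

\begin{theorem}
\label{th:detection}
If a $G$-module $M$ is not projective, then $\picosupp_G(M)\neq\varnothing$.
\end{theorem}

\begin{proof}
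By Noether normalisation, $H^*(G,k)$ is a finitely generated module over a polynomial subalgebra on homogeneous generators $\zeta_1,\dots,\zeta_n$ of positive degree. Replacing these by powers, we may assume that they have the same even degree. Let $W$ be their $k$-linear span. As $M\neq0$, Lemma~\ref{le:koszul}(3) gives $n\geq1$.

We claim that for $0\leq i\leq n-1$ there are a field extension $K/k$ and linearly independent elements $\eta_1,\dots,\eta_i$ of $K\otimes_kW$ such that
\[
\kos{M^K}{(\eta_1,\dots,\eta_i)}\neq0\,.
\]
For $i=0$ take $K=k$. Given such data with $i\leq n-2$, choose $a,b$ in $K\otimes_kW$ so that $\eta_1,\dots,\eta_i,a,b$ are linearly independent, and apply Lemma~\ref{le:pencil} to the $G_K$-module displayed above. After enlarging $K$, one may take for $\eta_{i+1}$ either $a$ or some $b-\lambda a$. This proves the claim.

Consider the case $i=n-1$. Coextension of scalars preserves non-zero objects, so we may assume that $K$ is algebraically closed. Set
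\[
C:=\kos K{(\eta_1,\dots,\eta_{n-1})}\qquad\text{and}\qquad X:=C\otimes_KM^K\neq0\,,
\]
and choose $\eta_n$ so that $\eta_1,\dots,\eta_n$ is a basis of $K\otimes_kW$. The algebra $H^*(G_K,K)$ is a finitely generated module over $K[\eta_1,\dots,\eta_n]$, so $\kos X{\eta_n}=0$ by Lemma~\ref{le:koszul}(3). Corollary~\ref{co:end} thus provides a point $\fm$ in $\pisupp_{G_K}(\End_K(X))$.

Since $C$ is finite dimensional, there are isomorphisms
\[
\End_K(X)\cong C\otimes_K\Hom_K(X,M^K)\cong\Hom_K(C^\vee\otimes_KX,M^K)\,.
\]
By the first one and Lemma~\ref{le:koszul}(2), the prime $\fm$ contains $\eta_1,\dots,\eta_{n-1}$. The quotient of $H^*(G_K,K)$ by these elements is finite over $K[\eta_n]$, so $\fm$ is a closed point of $\Proj H^*(G_K,K)$. By Theorem~\ref{th:pi}(2) it is represented by a $\pi$-point $\alpha$ over $K$ itself, and so $\alpha^*\End_K(X)$ is not projective. By the second isomorphism and Lemma~\ref{le:ideal}, neither is $\alpha^*(M^K)$. As $\alpha$ is also a $\pi$-point of $G$, it represents a point of $\picosupp_G(M)$.
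\end{proof}

\begin{remark}
\label{re:fp}
The idea of testing projectivity of an infinite dimensional module $M$ through $\End_k(M)$ comes from the argument given for \cite[Theorem~5.3]{FP07}. That argument has a gap, discussed in \cite[Section~5]{BIKP:strat}: the $\pi$-support of $\End_k(M)$ can be larger than that of $M$. The discrepancy occurs only at points that are not closed, and passing from $M$ to $X$ removes those.
\end{remark}

\section{Point modules}
\label{se:point}

In this section we deduce Theorem~\ref{th:main} from Theorem~\ref{th:detection}.

\subsection*{Building point modules}
The following modules are taken from \cite[Section~9]{BIKP:strat} and \cite[Section~3]{BIKP:coloc}.

\begin{definition}
For each $\fp$ in $\Proj H^*(G,k)$ fix a $\pi$-point $\alpha\colon K[t]/(t^p)\to KG$ representing it, as in Theorem~\ref{th:pi}(1). The \emph{point module} at $\fp$ is the $G$-module
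\[
\Delta(\fp):=\res^K_k\alpha_*(K)\,.
\]
\end{definition}

In the next two results $\fp$, $K$ and $\alpha$ are as in this definition, and $R:=K[t]/(t^p)$. Recall that every $R$-module $Z$ is a direct sum of cyclic modules $R_i:=R/(t^i)$. In particular, $Z$ is projective if and only if $\sHom_R(K,Z)=0$.

\begin{lemma}
\label{le:build}
Let $X$ be a $G_K$-module such that $\alpha^*(X)$ is not projective. Then $\alpha_*(K)$ is in $\Thick(F\otimes_KX)$ for some finite dimensional $G_K$-module $F$.
\end{lemma}

\begin{proof}
Some $R_i$ with $0<i<p$ is a direct summand of $\alpha^*(X)$. The exact sequences
\[
0\lra R_j\lra R_{j-1}\oplus R_{j+1}\lra R_j\lra0\qquad(0<j<p)
\]
show, by descending induction, that $K=R_1$ is in $\Thick(\alpha^*(X))$. Hence $\alpha_*(K)$ is in $\Thick(KG\otimes_RX)$.

Let $A\subseteq KG$ be the group algebra of the quasi-elementary subgroup scheme through which $\alpha$ factors. As $\alpha(t)$ is not in $\rad^2A$, it can be taken as one of the truncated polynomial generators, so $A=R[y_1,\dots,y_m]/(y_1^p,\dots,y_m^p)$. Set $z_i:=y_i\otimes1-1\otimes y_i$ in $A\otimes_RA$. As an algebra over its right hand factor, $A\otimes_RA$ equals $A[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p)$. Therefore
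\[
A\otimes_RX\cong B\otimes_KX\qquad\text{where }B:=K[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p)\,,
\]
with $t$ acting on $B\otimes_KX$ as $1\otimes t$, and $y_i$ as $z_i\otimes1+1\otimes y_i$. A composition series of $B$ thus yields a finite filtration of the $A$-module $A\otimes_RX$ in which every factor is isomorphic to $X$. Applying the exact functor $KG\otimes_A-$ shows that $KG\otimes_RX$ is in $\Thick(KG\otimes_AX)$. Finally, the tensor identity gives $KG\otimes_AX\cong F\otimes_KX$, where $F:=KG\otimes_AK$.
\end{proof}

\begin{proposition}
\label{pr:point}
Let $M$ be a $G$-module and $\sfC$ a Hom closed colocalising subcategory of $\StMod G$.
\begin{enumerate}[\quad\rm(1)]
\item $\fp$ is in $\picosupp_G(M)$ if and only if $\Hom_k(\Delta(\fp),M)\neq0$.
\item If $\fp$ is in $\picosupp_G(\sfC)$, then $\Hom_k(\Delta(\fp),M)$ is in $\sfC$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each finite dimensional $G$-module $C$, adjunction and \eqref{eq:tensor} give
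\begin{align*}
\sHom_G(C,\Hom_k(\Delta(\fp),M))&\cong\sHom_G(\Delta(\fp),C^\vee\otimes_kM)\\
&\cong\sHom_R\big(K,\alpha^*((C^\vee)_K\otimes_KM^K)\big)\,.
\end{align*}
If $\alpha^*(M^K)$ is projective, the last term vanishes for every $C$, by Lemma~\ref{le:ideal}. If not, it is non-zero for $C=k$.

(2) Set $D:=\alpha_*(K)$ and choose $N$ in $\sfC$ with $\alpha^*(N^K)$ not projective. By Lemma~\ref{le:build} there is a finite dimensional $F$ with $D\in\Thick(F\otimes_KN^K)$. Let $C$ be any finite dimensional $G_K$-module. With duals taken over $K$, the isomorphism \eqref{eq:hom} gives
\[
\res^K_k(C\otimes_KF\otimes_KN^K)\cong\Hom_k\big(\res^K_k((C\otimes_KF)^\vee),N\big)\,,
\]
and this module is in $\sfC$, as $\sfC$ is Hom closed. Hence $\res^K_k(C\otimes_KD)$ is in $\sfC$ for every such $C$. The same is then true of $\res^K_k\Hom_K(D,C)$, because $C\otimes_KD^\vee$ is a direct summand of $(C\otimes_KD^\vee\otimes_KD^\vee)\otimes_KD$.

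The functor $\res^K_k\Hom_K(D,-)$ is exact and preserves products, so the $G_K$-modules that it sends into $\sfC$ form a colocalising subcategory. We have just seen that this subcategory contains the simple $G_K$-modules. By Remark~\ref{re:simples} it contains all $G_K$-modules, in particular $M^K$. In view of \eqref{eq:hom}, this is the assertion.
\end{proof}

\subsection*{The classification}
For a subset $\mcU$ of $\Proj H^*(G,k)$ set
\[
\sfC(\mcU):=\{M\in\StMod G\mid\picosupp_G(M)\subseteq\mcU\}\,.
\]
By Proposition~\ref{pr:point}(1) this is the common kernel of the functors $\Hom_k(\Delta(\fq),-)$ with $\fq\notin\mcU$. These are exact, preserve products and commute with each $\Hom_k(N,-)$. So $\sfC(\mcU)$ is a Hom closed colocalising subcategory.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Remark~\ref{re:simples} the subcategories in question are the Hom closed colocalising ones. We show that $\mcU\mapsto\sfC(\mcU)$ is inverse to the given map.

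Let $\sfC$ be Hom closed and colocalising, and set $\mcU:=\picosupp_G(\sfC)$. Evidently $\sfC\subseteq\sfC(\mcU)$. Conversely, take $M$ in $\sfC(\mcU)$ and consider
\[
\sfL:=\{N\in\StMod G\mid\Hom_k(N,M)\in\sfC\}\,.
\]
This is a tensor closed localising subcategory. It contains every $\Delta(\fp)$: use part (1) of Proposition~\ref{pr:point} when $\fp\notin\mcU$, and part (2) when $\fp\in\mcU$. So it contains the modules $C\otimes_k\Delta(\fp)$, for all $\fp$ and all finite dimensional $C$. If a module $Y$ receives no non-zero morphism from any of these, then $\Hom_k(\Delta(\fp),Y)=0$ for all $\fp$, and so $Y=0$ by Proposition~\ref{pr:point}(1) and Theorem~\ref{th:detection}. By Theorem~\ref{th:bousfield} these modules generate $\StMod G$. Thus $k$ is in $\sfL$, which means that $M$ is in $\sfC$. Hence $\sfC=\sfC(\mcU)$.

It remains to prove that $\picosupp_G(\sfC(\mcU))=\mcU$ for every subset $\mcU$. For this it suffices to verify, for each $\fp$, that
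\begin{equation}
\label{eq:point}
\picosupp_G(\Delta(\fp)^\vee)=\{\fp\}\,.
\end{equation}
As $\fp$ is in $\picosupp_G(k)$, Proposition~\ref{pr:point}(1) gives $\Delta(\fp)^\vee\neq0$, so the left hand side is non-empty by Theorem~\ref{th:detection}. By Proposition~\ref{pr:point}(1) again, it contains a point $\fq$ if and only if $(\Delta(\fq)\otimes_k\Delta(\fp))^\vee\neq0$. This condition is symmetric in $\fp$ and $\fq$. To rule it out for $\fq\neq\fp$ we may therefore assume $\fp\not\subseteq\fq$, and pick a class $\zeta\in\fp\setminus\fq$ of positive even degree. By Lemma~\ref{le:koszul}(1), the module $\kos k\zeta$ lies in $\sfC(\mcV(\zeta))$ and has $\fp$ in its $\pi$-cosupport. So $\Delta(\fp)^\vee$ lies in $\sfC(\mcV(\zeta))$, by Proposition~\ref{pr:point}(2), and its $\pi$-cosupport does not contain $\fq$.
\end{proof}

\subsection*{Localising subcategories}
The passage to localising subcategories follows known lines; compare \cite[Theorem~9.7]{BIK}. It uses the formula
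\begin{equation}
\label{eq:formula}
\picosupp_G(\Hom_k(N,M))=\pisupp_G(N)\cap\picosupp_G(M)
\end{equation}
from \cite[Theorem~3.4]{BIKP:groups}, which holds for all $G$-modules $M,N$ and was not needed above.

\begin{proof}[Proof of Corollary~\ref{co:loc}]
Let $\sfL$ be a tensor closed localising subcategory, $\mcU$ the union of the $\pi$-supports of its objects, and $\mcU^{\mathsf c}$ the complement of $\mcU$. A module $M$ is in $\sfL^\perp$ if and only if $\Hom_k(N,M)=0$ for all $N\in\sfL$. So \eqref{eq:formula} and Theorem~\ref{th:detection} give $\sfL^\perp=\sfC(\mcU^{\mathsf c})$.

Choose a set of modules in $\sfL$ whose $\pi$-supports cover $\mcU$. Their tensor products with the finite dimensional modules generate a tensor closed localising subcategory $\sfL'\subseteq\sfL$ with the same $\pi$-support, and so with the same right orthogonal. Theorem~\ref{th:bousfield} yields $\sfL\subseteq{}^\perp(\sfL^\perp)=\sfL'\subseteq\sfL$. Hence $\sfL={}^\perp\sfC(\mcU^{\mathsf c})$ is determined by $\mcU$.

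By \eqref{eq:point} and \eqref{eq:formula} one has $\pisupp_G(\Delta(\fp))=\{\fp\}$. So any subset $\mcU$ is the $\pi$-support of $\{N\mid\pisupp_G(N)\subseteq\mcU\}$, a localising subcategory that is tensor closed by Lemma~\ref{le:ideal}. This proves the first assertion. The second follows from Theorem~\ref{th:main} and the equalities $\sfL^\perp=\sfC(\mcU^{\mathsf c})$ and $\sfL={}^\perp\sfC(\mcU^{\mathsf c})$.
\end{proof}

\end{document}
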